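# Multicast Precoder Design without Rate Loss: The Optimal Bicriteria Trade-off and a Constant Factor for Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $K$-user MIMO multicast channel whose precoders are concatenations of codewords from a finite codebook. For the max-min rate, Zhu, Prasad and Rangarajan reach a fraction $1-\eta$ of the optimum with $1+\ln(K/\eta)$ times the power budget, a factor that diverges as $\eta\to0$. We remove the rate loss. If user $k$ has $N_k$ antennas, a deterministic polynomial-time algorithm attains the full optimal rate while exceeding the power and rank budgets by a factor $(1+o(1))\ln\sum_kN_k$, for all channels and all SNRs. When a loss $\eta\ge0$ is allowed, the factor becomes $(1+o(1))\ln\sum_k\min\{N_k,1/\eta\}$. This is optimal, including the leading constant, unless P = NP. For the weighted sum delay, we replace their channel-dependent guarantee by the constant $10.7$, or $27/4$ for a bounded number of streams, and show that a factor of $4.71$ is NP-hard.

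## I. Introduction

In physical layer multicasting, a base station sends one message to many users at once. When the users must be told which precoder is in use, it is convenient to assemble that precoder from a small codebook. Zhu, Prasad and Rangarajan [1] studied this design under two criteria.

The first is the *instantaneous rate* of the weakest user. They showed that no approximation is possible within the power budget unless P = NP. Adapting the saturation method of [2] and dropping the rank constraint, they then obtained a fraction $1-\eta$ of the optimal rate, up to a bisection tolerance, with $1+\ln(K/\eta)$ times the power. The loss arises because rates are real numbers, for which Wolsey's bound on exact submodular cover [3] depends on the numerical data. Later algorithms for several general submodular constraints also give up part of each requirement [4], [5].

Single-antenna users are an exception, since their constraints form a covering integer program. With one budget, the knapsack-cover inequalities of [6] then give the exact rate at a factor $O(\log K)$ [7], sharpened to $\ln K+\ln\ln K+O(1)$ in [8]. For multi-antenna users, we know of no earlier logarithmic bound that is independent of both the channels and the accuracy.

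This paper determines the best factor to first order, for every accuracy including zero loss, and controls both budgets at once. The proof uses only positive semidefiniteness, so it applies to any system of log-determinant covering constraints of the form (1) below.

The second criterion is the *weighted sum delay*. The guarantee in [1], derived from submodular ranking [9], grows with the number of slots and with the logarithm of the reciprocal of the smallest positive rate. A constant factor is noted there only for a formulation of exponential size, and better guarantees are posed as an open problem. We obtain a constant factor with a greedy rule. We also rule out the factor $4$, which is the threshold for min-sum set cover [10] and its generalized version [11].

Section II states the two problems. Sections III and IV treat rate and delay, and Section V concludes. Known results appear as lemmas and new ones as propositions, with proofs in the appendices.

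*Notation:* $|B|$ is a determinant, $\preceq$ is the semidefinite order, and $a^+=\max\{a,0\}$. We write $U+e=U\cup\{e\}$, $x(Q)=\sum_{e\in Q}x_e$ and $[h]=\{1,\dots,h\}$.

## II. System Model and Design Problems

User $k$ has $N_k$ antennas and channel matrix $H_k$. Each element $e$ of a finite set $E$ consists of a power $p_e>0$ and a codeword $W_e$ with $r_e$ columns and unit Frobenius norm. A set $U\subseteq E$ specifies the precoder $[\sqrt{p_e}W_e]_{e\in U}$ and gives the rates

$$R_k(U)=\ln|X_k(U)|,\qquad X_k(U)=I+\sum_{e\in U}A_{k,e},\tag{1}$$

where $A_{k,e}=p_eH_kW_eW_e^\dagger H_k^\dagger$. Call $U$ *feasible* if $p_U=\sum_{e\in U}p_e\le P$ and $r_U=\sum_{e\in U}r_e\le d$. Elements that are infeasible on their own are deleted. The powers, the budgets, and the real and imaginary parts of the $A_{k,e}$ are rational. The rate problem is

$$\text{(P1)}\qquad R^\star=\max_{U\text{ feasible}}\ \min_kR_k(U).$$

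In the delay problem, each scheduling interval has $L$ slots. Slot $\ell$ has its own channels, which are the same in every interval and define rates $R_k^\ell$. A schedule assigns a feasible set to each slot of each interval. Let $D_k$ be the first interval by whose end user $k$ has accumulated rate at least $\Theta$. Given weights $\mu_k>0$, the problem is

$$\text{(P2)}\qquad \min\ \sum_k\mu_kD_k .$$

We assume that its optimum is finite.

## III. Attaining the Optimal Instantaneous Rate

### A. The trade-off

For $\eta\in[0,1)$, with $1/0=\infty$, put

$$n=2+\sum_{k=1}^K\min\{N_k,1/\eta\}.$$

**Proposition 1 (main result).** *A deterministic polynomial-time algorithm finds $U\subseteq E$ with*

$$\min_kR_k(U)\ge(1-\eta)R^\star,\qquad p_U\le\beta P,\qquad r_U\le\beta d,$$

*where $\beta=\ln n+O(\sqrt{\ln n\,\ln\ln n})$ and the implied constant is absolute. In particular, $\eta=0$ gives every user a rate of at least $R^\star$.*

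The proof is in Appendix A. The leading term cannot be reduced.

**Proposition 2.** *Fix $\zeta>0$. Unless P = NP, no polynomial-time algorithm achieves rate $(1-\eta)R^\star$ with $p_U\le(1-\zeta)P\ln n$ for all large $n$, even if it may ignore the rank budget. This holds already for $K=1$ and $\eta=0$, and also for single-antenna users and any fixed $\eta<1$.*

The reduction, in Appendix B, also covers the intermediate combinations of users, antennas and accuracy.

### B. The algorithm

Fix a target rate $c\ge0$ and one user, whose index we drop. For $B\succ0$ define

$$g(B)=(c-\ln|B|)^+,\qquad \Delta_e(B)=\ln|B+A_e|-\ln|B|.$$

**Lemma 1** ([12], [13]).

*(a) $\Delta_e(B)$ is nonincreasing in $B$, and $\Delta_e(aB)\ge\Delta_e(B)/a$ for $a\ge1$. By telescoping, if $B'=B+\sum_{e\in S}A_e$, then*
$$\sum_{e\in S}\Delta_e(B')\le\ln|B'|-\ln|B|\le\sum_{e\in S}\Delta_e(B).$$

*(b) For $A\succeq0$, the parallel sum $A:B=B-B(A+B)^{-1}B$ is positive semidefinite, nondecreasing in $B$, and at most both $A$ and $B$.*

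*(c) (Golden–Thompson) $\operatorname{Tr}\exp(Y+Y')\le\operatorname{Tr}(\exp Y\exp Y')$ for Hermitian $Y,Y'$.*

For $x\in\mathbb R_+^E$, consider the inequalities

$$\Gamma(U,B):=\sum_{e\notin U}x_e\min\{g(B),\Delta_e(B)\}\ \ge\ g(B),\qquad U\subseteq E,\ \ B\succeq X(U).\tag{2}$$

They hold for the indicator vector of any set $O$ with $R(O)\ge c$. Indeed $B+\sum_{e\in O\setminus U}A_e\succeq X(O)$, so Lemma 1(a) gives $\sum_{e\in O\setminus U}\Delta_e(B)\ge g(B)$. The case $B=X(U)$ is Wolsey's inequality [3]. We also need matrices $B$ that no precoder produces, and these are built as follows.

**Proposition 3.** *Let $Z\succeq I$, $F\subseteq E$, $\theta>0$ and $0<\epsilon\le1$. Put*
$$T(B)=Z+\theta^{-1}\sum_{e\in F}x_e(A_e:B).$$
*At most $1+2c/\epsilon$ applications of $T$ yield a matrix $B$ with $Z\preceq B\preceq T(B)$ such that either $g(B)=0$, or*

$$\sum_{e\in F}x_e\big[\Delta_e(B)-\Delta_e(B')\big]\le(1+\epsilon)\,\theta\,\big(\ln|B'|-\ln|B|\big)\quad\text{for all }B'\succeq B.\tag{3}$$

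The proof is in Appendix C. The rounding procedure lends the user a small multiple of $B-Z$. The bound $B\preceq T(B)$ ensures that actual codewords repay the loan quickly. Inequality (3) prevents progress from slowing as the rate nears $c$. That slowdown is the source of the term $\ln(1/\eta)$ in [1].

The construction is a matrix counterpart of the split into heavily and lightly covered points used for partial cover [14]. Repayment is tracked by the trace-exponential potential of Ahlswede and Winter, used deterministically as in [15].

From now on, $J=20+\lceil\sqrt{\ln n/\ln\ln n}\,\rceil$, $\epsilon=1/J$, and

$$\mathcal Y=\Big\{y\in[0,1]^E:\ \sum_e p_ey_e\le P,\ \sum_e r_ey_e\le d\Big\}.$$

**Proposition 4.** *Given $y\in\mathcal Y$ and $x=y/(1-\epsilon)$, a deterministic procedure, polynomial in $c$ and the input size, returns one of the following:*

1. *an inequality (2), for some user, that $x$ violates;*
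2. *a set $U$ with $\min_kR_k(U)\ge(1-\eta)c$, $p_U\le\beta P$ and $r_U\le\beta d$.*

The procedure and the proof are in Appendix D. Algorithm 1 uses it in the round-or-cut manner of [6], inside a bisection on $c$.

> **Algorithm 1: (P1) with target $c$.**
> 1. Set $y=0$, and repeat steps 2 and 3 at most $J^2|E|^2+1$ times.
> 2. Apply Proposition 4. If it returns a set, output that set and stop.
> 3. Divide the violated inequality by $g(B)$ to write it as $a\cdot x\ge1$, with $a\in[0,1]^E$. Replace $y$ by the Euclidean projection of $y+\epsilon a/|E|$ onto $\mathcal Y$.
> 4. If no set was found, report that $c>R^\star$.

## IV. Approximating the Weighted Sum Delay

The greedy rule of [1] divides a user's gain by its remaining demand, which can give unbounded weight to nearly finished users. Algorithm 2 keeps all weights within a factor $3/2$ of their initial values.

> **Algorithm 2: (P2).** Start with $s_k=0$ for all $k$. For each successive slot, with index $\ell$ in its interval, do the following until every $s_k\ge1$.
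> 1. Choose a feasible $U$ that attains at least a fraction $\alpha$ of the maximum of
> $$\sum_{k:\,s_k<1}\frac{\mu_k}{2+s_k}\min\{1,R_k^\ell(U)/\Theta\}.$$
> 2. Transmit with $U$, and add $R_k^\ell(U)/\Theta$ to each $s_k$.

**Proposition 5.** *For $0<\alpha\le1$, Algorithm 2 terminates with a weighted sum delay of at most $27/(4\alpha)$ times the optimum.*

The proof is in Appendix E. It averages over a growing prefix of the optimal schedule, in the spirit of [10] and [16].

For bounded $d$, enumeration gives $\alpha=1$ and a deterministic factor $27/4$. In general the objective of step 1 is monotone and submodular by Lemma 1(a), so the following result applies.

**Lemma 2** ([17]). *For fixed $\zeta>0$, a randomized polynomial-time algorithm maximizes a nonnegative monotone submodular function under two knapsack constraints with expected ratio at least $1-1/\mathrm e-\zeta$.*

Taking the best of $O(\log(2j/\delta))$ runs in the $j$th call ensures $\alpha=0.631$ in all calls with probability at least $1-\delta$. The factor is then below $10.7$, for all $d$, $L$ and channels. As in [1], the schedule is generated sequentially, with polynomial work per slot.

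**Proposition 6.** *It is NP-hard to approximate (P2) within any constant below $(3+\pi)^2/8>4.71$, even when $L=d=1$ and every user has one antenna.*

The proof is in Appendix F.

## V. Conclusions and Open Problems

A logarithmic enlargement of the budgets suffices for the exact optimal multicast rate, and Propositions 1 and 2 determine this enlargement to first order. The second-order term remains open, and for single-antenna users with one budget the term in [8] is smaller than ours. We also do not know whether $N_k$ can be replaced by the largest rank of a codeword. For the delay, the best factor is a constant, but we have not determined it. It lies between $4.71$ and $10.7$, and is at most $6.75$ for bounded $d$.

## Appendix A: Proof of Proposition 1

Suppose $c\le R^\star$, and let $o\in\mathcal Y$ be the indicator vector of an optimal set. In step 3 of Algorithm 1, $a\cdot o\ge1$ and $a\cdot y<1-\epsilon$. Projection does not increase the distance to $o$, so $\|y-o\|^2$ falls by at least
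$$2\epsilon^2/|E|-\epsilon^2\|a\|^2/|E|^2\ge\epsilon^2/|E|.$$
Its initial value is at most $|E|$. Hence step 3 occurs at most $J^2|E|^2$ times, and a set is output.

Clearing denominators gives an integer $\omega$ of polynomial length such that every $\omega|X_k(U)|$ is an integer. Bisect over the targets $c=\ln(j/\omega)$, for integers $\omega\le j\le\omega|X_1(E)|+1$. Maintain a lower endpoint for which a set is known, initially the empty set, and an upper endpoint whose target exceeds $R^\star$. When the endpoints are adjacent, the lower target is at least $R^\star$. Both the number of targets and their magnitudes are polynomial in the input size. ∎

*Remark on precision.* The proofs are written in exact arithmetic, but polynomially many bits suffice. Keep $y$, and the matrices $B$ and $G_i$ of Appendix D, on a fine rational grid with $B\succeq Z$ and $G_i\succeq0$. Then (2) stays valid, and each test $g=0$ compares two rationals. Relative errors only add up when $T$ is iterated, because $T$ is monotone and $T(aB)\preceq aT(B)$ for $a\ge1$. The other quantities can be computed with exponentially small error, which affects only the absolute constants below.

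## Appendix B: Proof of Proposition 2

For each fixed $\zeta'>0$, set cover on $m$ points is NP-hard to approximate within $(1-\zeta')\ln m$ [18]. Take any $K$, $N$ and $\eta$, with $N$ polynomial in $m$, such that
$$N'=\max\big\{1,\min\{N,\lfloor1/(2\eta)\rfloor\}\big\}$$
satisfies $m\le KN'\le2m$. Since $\min\{N,1/\eta\}\le4N'$, we have $n\le8m+2$.

Duplicate points until there are $m'=KN'$ of them, and give $N'$ points to each user. There is one transmit antenna per point. A user hears each of its own points on a separate receive antenna with power gain $s$. Its other $N-N'$ antennas hear nothing. Each set of the cover instance becomes an element of power $1$, whose codeword consists of the corresponding columns of the identity, normalized. Take $d=r_E$, and let $P$ be the minimum size of a cover (all values can be tried).

Put $v=\ln(2m'|E|)$ and $u=2N'v$, and choose $s=m'\exp u$. This is an integer of polynomial length. An uncovered point contributes $0$ to its user's rate, and a covered point contributes between $u$ and $u+v$. Thus $R^\star\ge N'u$.

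If $U$ is not a cover, some user has rate at most $(N'-1)(u+v)$. For $N'=1$ this is zero. For $N'>1$ it is less than $(N'-\frac12)u\le(1-\eta)N'u$. So every $U$ with rate at least $(1-\eta)R^\star$ is a cover. For large $m$, the supposed algorithm would therefore approximate set cover within $(1-\zeta/2)\ln m$. ∎

## Appendix C: Proof of Proposition 3

Let $B_0=Z$ and $B_{j+1}=T(B_j)$. This sequence is nondecreasing by Lemma 1(b). Stop at the first $B=B_j$ with $g(B)=0$ or $T(B)\preceq(1+\epsilon)B$. Every earlier step raises $\ln|B_j|$ by at least $\ln(1+\epsilon)\ge\epsilon/2$, which bounds the number of steps.

Suppose $T(B)\preceq(1+\epsilon)B$. After a congruence we may assume that $B=I$ and $B'=\exp\Xi$, with $\Xi\succeq0$ diagonal. Expanding in principal minors,
$$\Delta_e(\exp t\Xi)=\ln\sum_{S}|(A_e)_{S,S}|\exp\Big(-t\sum_{j\in S}\Xi_{jj}\Big).$$
The minors are nonnegative, so this function of $t$ is convex. Its derivative at $0$ is $-\operatorname{Tr}[(A_e:I)\Xi]$. Therefore
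$$\Delta_e(B)-\Delta_e(B')\le\operatorname{Tr}[(A_e:I)\Xi].$$
Now (3) follows from $\sum_{e\in F}x_e(A_e:I)\preceq\theta T(I)\preceq(1+\epsilon)\theta I$ and $\operatorname{Tr}\Xi=\ln|B'|$. ∎

## Appendix D: Proof of Proposition 4

Start with $U=\{e:x_e>\epsilon\}$, which uses at most $2/\epsilon$ times each budget. Further elements, all with $x_e\le\epsilon$, will be added one at a time.

Progress is recorded by *tasks*. An open task has a value $\phi\ge1$ that does not increase as $U$ grows. A closed task has value $0$. A task whose closing condition already holds when it is opened closes at once.

### 1) The tasks

A user with $N_k>1/\eta$ has a single *simple task*. Its value is $g(X(U))/(\eta c)\le1/\eta$, and it closes when $g(X(U))\le\eta c$.

Now fix any other user, with $N$ antennas, and put $\gamma=N/\epsilon$ and $\sigma=2N\ln\gamma$. This user passes through stages $i=1,2,\dots$, and receives a loan $G_i\succeq0$ in stage $i$. For $i\ge0$ define

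$$Z_i(U)=X(U)+G_1+\dots+G_i,\qquad g_i(U)=g(Z_i(U)),$$
$$Q_i(U)=\{e\notin U:\ g_i(U+e)=0\}.$$

Stage 1 starts immediately. If stage $i$ starts when the current set is $U_i$, put
$$Z=Z_{i-1}(U_i),\quad Q=Q_{i-1}(U_i),\quad F=E\setminus(U_i\cup Q),\quad b_i=x(Q),\quad\theta=1-b_i-6\epsilon.$$

- If $\theta\le0$, set $G_i=0$ and open a terminal task.
- If $\theta>0$, take $B$ from Proposition 3, and set $G_i=(B-Z)/\gamma^2$ and $z=g(B)$. Open a repayment task. Also open an advance task if $z>\sigma/\epsilon$, and a terminal task otherwise.

In the second case, write
$$\hat A_e=B^{-1/2}(A_e:B)B^{-1/2},\qquad Y=B^{-1/2}ZB^{-1/2}+\sum_{e\in U\cap F}\hat A_e .$$
Each task keeps the parameters of its own stage.

| Task | Value $\phi$ | Closes when |
|---|---|---|
| advance | $1+g_i(U)/(\epsilon^2z)$ | $g_i(U)=0$ or $x(Q_i(U))\ge b_i+\epsilon$ |
| terminal | $\min\{g_i(U),\,2\sigma/\epsilon\}$ | $g_i(U)\le1$ |
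| repayment | $\operatorname{Tr}\exp(I-\gamma Y)$ | this trace is below $1$, or $g_{i-1}(U)=0$ |

Stage $i+1$ starts if the advance task closes with $g_i(U)>0$. Earlier repayment tasks may remain open. Since $b_{i+1}\ge b_i+\epsilon$, there are at most $J$ stages.

When $\theta>0$, we have $Z+G_i\preceq B\preceq\gamma^2(Z+G_i)$. Hence $B'=B+\sum_{e\in U\setminus U_i}A_e$ satisfies

$$Z_i(U)\preceq B'\preceq\gamma^2Z_i(U),\qquad\text{and so}\qquad g_i(U)\le z+\sigma.\tag{4}$$

Suppose all these tasks have closed, and call the current set $U'$. We claim that $g_0(U')\le2$. The last stage has $g_i(U')\le1$, so there is a least $j\ge0$ with $g_j(U')\le1$. For $1\le i\le j$ we have $g_{i-1}(U')>1$. So either $G_i=0$, or repayment task $i$ closed with trace below $1$, which forces $\gamma Y\succeq I$. In the latter case $A_e:B\preceq A_e$ gives $B\preceq\gamma Z_{i-1}(U')$.

In both cases $G_i\preceq Z_{i-1}(U')/\gamma$, and therefore
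$$\ln|Z_i(U')|-\ln|Z_{i-1}(U')|\le N/\gamma=\epsilon.$$
Summing over $i\le j$ gives $g_0(U')\le1+J\epsilon=2$.

If $g':=g_0(U')$ is positive, open a *final task*. Put
$$a_e=\min\{1,\Delta_e(X(U'))/g'\},\qquad s=\sum_{e\in U\setminus U'}a_e.$$
The task has value $\epsilon^{s-8}\le\epsilon^{-8}$ and closes when $g_0(U)=0$. While it is open, the eigenvalues of $X(U')^{-1}X(U)$ are at least $1$ and have product below $\exp2<8$. So $X(U)\preceq8X(U')$, and Lemma 1(a) gives
$$g'>\ln|X(U)|-\ln|X(U')|\ge\sum_{e\in U\setminus U'}\Delta_e(X(U))\ge g's/8.$$
Thus $s<8$, and the value is at least $1$.

By construction, a user with no open task has rate at least $(1-\eta)c$.

### 2) Every task decreases at nearly unit rate

The procedure tests (2) at each pair $(U_i,B)$ and $(U,Z_i(U))$, $i\ge0$, that it meets, and stops if one fails. Assume that none fails. Let $\phi^e$ be the value of an open task after adding $e$. We show that

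$$\sum_{e\notin U}x_e(\phi-\phi^e)\ge(1-9\epsilon)\phi.\tag{5}$$

*Simple and terminal tasks.* For a simple task, (5) follows directly from (2). The same holds for a terminal task with $\theta>0$, because then $\phi=g_i(U)$ by (4). If $\theta\le0$, every element of $Q$ closes the task, so none has been chosen yet, and $x(Q)\ge1-6\epsilon$.

*Final task.* Inequality (2) at $(U',X(U'))$ gives $\sum_{e\notin U}x_ea_e\ge1-\epsilon s\ge1-8\epsilon$. Also $\phi-\phi^e\ge(1-\epsilon^{a_e})\phi\ge(1-\epsilon)a_e\phi$. Together these give (5).

*Repayment task.* From $B\preceq T(B)$, $\theta\le1$ and $x_e\le1$ on $F$, we get
$$\sum_{e\in F\setminus U}x_e\hat A_e\succeq\theta I-Y.$$
Since $0\preceq\hat A_e\preceq I$ and $\exp(-\gamma)\le\epsilon$, we have $\exp(-\gamma\hat A_e)\preceq I-(1-\epsilon)\hat A_e$. Lemma 1(c) and the scalar bound $t\exp(1-\gamma t)\le1/\gamma$ now give
$$\sum_{e\in F\setminus U}x_e(\phi-\phi^e)\ge(1-\epsilon)\operatorname{Tr}\big[\exp(I-\gamma Y)(\theta I-Y)\big]\ge(1-\epsilon)(\theta\phi-\epsilon)\ge(\theta-2\epsilon)\phi.$$
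Every element of $Q$ closes the task and is therefore still unchosen. These elements contribute a further $b_i\phi$, for a total of at least $(1-8\epsilon)\phi$.

*Advance task.* While this task is open, $g_i(U)>0$. Hence $U\cap Q=\emptyset$ and $Q\subseteq Q_i(U)$. By (4), $\ln|B'|<c+\sigma$, so
$$\ln|B'|-\ln|B|\le z+\sigma\le(1+\epsilon)z.$$

Inequality (2) at $(U_i,B)$ gives $\sum_{e\in F}x_e\min\{z,\Delta_e(B)\}\ge(1-b_i)z$. Replacing $B$ by $B'$ lowers this sum by at most $(1+\epsilon)^2\theta z$, by (3). Removing the chosen elements then lowers it by at most
$$\epsilon\sum_{e\in U\setminus U_i}\Delta_e(B')\le\epsilon(1+\epsilon)z,$$
by Lemma 1(a). Since $1-b_i=\theta+6\epsilon$ and $Z_i(U)\preceq B'$, we obtain
$$\sum_{e\in F\setminus U}x_e\min\{z,\Delta_e(Z_i(U))\}\ge2\epsilon z.$$

The elements of $Q_i(U)\setminus Q$ have mass below $\epsilon$, so they contribute at most $\epsilon z$. Every other element in the sum has $\Delta_e(Z_i(U))<g_i(U)$. It follows that $\Gamma(U,Z_i(U))\ge\epsilon z$. Combining this with (2),
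$$\sum_{e\notin U}x_e(\phi-\phi^e)\ge\frac{\Gamma(U,Z_i(U))}{\epsilon^2z}\ge\frac{(1-\epsilon)g_i(U)+\epsilon^2z}{\epsilon^2z}\ge(1-\epsilon)\phi.$$
This proves (5).

### 3) Paying for new tasks

Give simple and final tasks weight $1$, and terminal and repayment tasks weight $\epsilon^{-9}$. The terminal and repayment tasks of one stage then have total weighted value at most
$$\epsilon^{-9}(2\sigma/\epsilon+3N)\le\Omega:=3\sigma\epsilon^{-10}.$$
Give the advance task of stage $i$ weight $w_i=\Omega\epsilon^{-4(J-i)}$. Its value is at most $2/\epsilon^2$ by (4).

Starting stage $i$ creates tasks of total weighted value at most $3w_i/\epsilon^2$, including any created by immediate closings. This follows by backward induction on $i$, since the total is at most
$$\Omega+\max\{2w_i/\epsilon^2,\ 3w_{i+1}/\epsilon^2,\ \epsilon^{-8}\}.$$
Moreover $3w_i/\epsilon^2\le\epsilon w_{i-1}$, and a final task starts at value $\epsilon\cdot\epsilon^{-9}$. So whenever a task of weight $w$ closes, it releases at least $w$, and the tasks it triggers add at most $\epsilon w$.

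Let $\Phi$ be the weighted sum of all task values over all users. Let $\Phi^e$ be its value after adding $e$, with new tasks included. By (5) and the preceding paragraph,

$$\Phi^e\le\Phi,\qquad\sum_{e\notin U}x_e(\Phi-\Phi^e)\ge(1-\epsilon)(1-9\epsilon)\Phi\ge(1-10\epsilon)\Phi.\tag{6}$$

Initially $\Phi\le\Phi_0:=18\,n\ln(nJ)\,J^{4J+8}$. As long as a task is open, $\Phi\ge1$.

### 4) Choosing the elements

Let $\Psi=\exp(\epsilon p_U/P)+\exp(\epsilon r_U/d)$, and define $\Psi^e$ in the same way for $U+e$. Since $p_e\le P$ and $r_e\le d$, convexity gives
$$\sum_{e\notin U}x_e\ln\frac{\Psi^e}{\Psi}\le\sum_{e\notin U}x_e\frac{\Psi^e-\Psi}{\Psi}\le\frac{\exp\epsilon-1}{1-\epsilon}.$$
By (6), while $\Phi>0$ there is an element with $\Phi^e<\Phi$ and
$$\ln\frac{\Psi^e}{\Psi}\le\kappa\Big(1-\frac{\Phi^e}{\Phi}\Big),\qquad\kappa=\frac{\exp\epsilon-1}{(1-\epsilon)(1-10\epsilon)}=\epsilon(1+O(\epsilon)).$$
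Find such an element by trying all candidates, and add it. After at most $|E|$ steps, $\Phi=0$.

The terms $1-\Phi^e/\Phi$ sum to at most $1+\ln\Phi_0$, because $1-t\le\ln(1/t)$ and $\Phi\ge1$ before the last step. Initially $\ln\Psi\le2+\ln2$. Hence, at the end,
$$\max\Big\{\frac{p_U}{P},\frac{r_U}{d}\Big\}\le\frac{\ln\Psi}{\epsilon}\le\big(1+O(1/J)\big)\ln n+O(\ln\ln n+J\ln J).$$
For our choice of $J$, this is $\ln n+O(\sqrt{\ln n\ln\ln n})$. ∎

## Appendix E: Proof of Proposition 5

Let $V(s)=9/(4+2s)$ for $0\le s<1$, and $V(s)=1$ for $s\ge1$. For $s<1$ and $r\ge0$,

$$V(s)-V(s+r)\ge\tfrac13V(s)\min\{1,r\}.\tag{7}$$

Indeed, if $s+r<1$, the left side equals $V(s)r/(2+s+r)$. Otherwise it equals $V(s)-1$, and $V(s)\ge3/2$.

Let $s_k(t)$ be the progress after interval $t$. Put $v_k(t)=V(s_k(t))$ for $t<D_k$ and $v_k(t)=0$ afterwards. Define
$$\Phi_t=\sum_k\mu_k\big(V(s_k(t))-1\big)\ge0.$$
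Fix an optimal schedule, with delays $D_k^\star$.

The weights in step 1 are proportional to $\mu_kV(s_k)$, and they never increase. In each slot of interval $t$, compare the greedy choice with the set used in the same slot of optimal interval $j$. Apply (7), and sum over the slots and over $j\le m$. The truncated rates of a user with $D_k^\star\le m$ sum to at least $1$. So, for every integer $m\ge0$,

$$m(\Phi_{t-1}-\Phi_t)\ge\frac\alpha3\sum_{k:\,D_k^\star\le m}\mu_kv_k(t).\tag{8}$$

Taking $m=\max_kD_k^\star$ shows that $\Phi$ falls by at least a fixed positive amount in each interval that leaves someone waiting. Hence the algorithm terminates.

Interpolate (8) linearly between integers and evaluate at $m=\alpha t/3$. With $\chi_k(t)=\min\{1,(D_k^\star-\alpha t/3)^+\}$, this gives
$$t(\Phi_{t-1}-\Phi_t)\ge\sum_k\mu_kv_k(t)\big(1-\chi_k(t)\big).$$
Summed over $t\ge1$, the left side becomes
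$$\sum_{t\ge0}\Phi_t=\sum_k\mu_k\Big(\sum_{t\ge0}v_k(t)-D_k\Big).$$
Since $\chi_k(0)=1$ and $v_k\le9/4$, we conclude that
$$\sum_k\mu_kD_k\le\frac94\sum_k\mu_k\sum_{t\ge0}\chi_k(t)\le\frac94\sum_k\mu_k\Big(1+\frac3\alpha\big(D_k^\star-\tfrac12\big)\Big)\le\frac{27}{4\alpha}\sum_k\mu_kD_k^\star.\qquad∎$$

## Appendix F: Proof of Proposition 6

We use the following form of label cover, which goes back to Feige [19].

**Lemma 3** ([20, Proposition 3.2]). *For each integer $h\ge2$ and each $\delta>0$ there is a finite alphabet $\Sigma$ with the following property. Given a regular $h$-uniform hypergraph on a vertex set $V$, and maps $\pi_{f,v}$ from vertex labels to $\Sigma$ for each edge $f$ and $v\in f$, it is NP-hard to distinguish these cases:*

- *YES: some labeling makes all $h$ projections agree on every edge.*
- *NO: under every labeling, at most a fraction $\delta$ of the edges have two equal projections.*

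### 1) An auxiliary function

Define $q(\lambda)=1-\lambda/2$ for $0\le\lambda\le\frac12$. For $\lambda\ge\frac12$, define $q(\lambda)=2u-u^2$ with $u=\frac12\mathrm e^{1/2-\lambda}$. Then $q$ is convex and decreasing, and

$$q(2s)\le\mathrm e^{-s},\qquad q(s)\le2\mathrm e^{-s}-\mathrm e^{-2s}.\tag{9}$$

The first bound follows from $-q'\ge q/2$. The second follows from $(1-\mathrm e^{-s})^2\le s/2$ when $s\le\frac12$, and from $u\le\mathrm e^{-s}$ otherwise. Furthermore,
$$S:=\int_0^\infty\sqrt{-q'(\lambda)}\,d\lambda=\frac1{2\sqrt2}+\int_0^{1/2}\sqrt{\frac{2(1-u)}u}\,du=\frac{3+\pi}{2\sqrt2}.$$

### 2) One block

Fix a large integer $m$ and put $C=3m^2$. Choose $h$ large in terms of $m$, and set $\xi=1/(2Ch)$ and $\delta=1/(3mC^2h^2)$.

There is a codeword $(v,a)$ for each vertex $v$ and label $a$. For each edge $f=(v_1,\dots,v_h)$, there is one user for every choice of triples $(i_b,j_b,\ell_b)\in[h]^3$, $b\in\Sigma$. All users have equal weight, and the weights sum to $1$. In units of $\Theta$, codeword $(v_i,a)$ gives such a user the rate
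$$(1-\xi^{\ell_b})\,\mathbf 1[i=i_b]+\xi^{\ell_b}\,\mathbf 1[i=j_b],\qquad b=\pi_{f,v_i}(a).$$
Call the two terms a *large hit* and a *small hit*. Codewords at vertices outside $f$ give rate zero.

With $\Theta=\xi^{-h}\ln2$, every rate has the form $j\ln2$ with $j$ an integer. These rates are realized with $L=d=P=1$, standard basis vectors as codewords, unit powers, and channel power gains $2^j-1$.

In the YES case, transmitting the labeling serves all users in $|V|$ intervals. We claim that in the NO case, any $\lambda|V|$ transmissions with $\lambda\le m$ leave weight at least $q(\lambda)-1/m$ unserved.

Let $\lambda_fh$ be the number of transmissions at vertices of $f$. By regularity, the average of $\lambda_f$ is $\lambda$. Discard the edges with $\lambda_f>C$, which form a fraction at most $1/(3m)$. Among the rest, discard those on which transmitted codewords at different vertices have the same projection. Choosing a random transmitted label at each vertex shows that these form a fraction at most $\delta(Ch)^2=1/(3m)$.

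On a remaining edge, each projection $b$ occurs at only one position. Suppose that $sh$ projections occur, and that $s'h$ of them occur more than once. Then $s+s'\le\lambda_f$. Since $Ch\xi<1$, a user is unserved in each of two disjoint cases:

- It has no large hit.
- Its only large hit comes from a projection $b$ that occurs once, and all its small hits have exponent greater than $\ell_b$.

For a random user of this edge, the triples are independent and uniform. If $s=0$, the user is unserved. Otherwise the two cases have total probability
$$(1-\tfrac1h)^{sh}\Big[1+\frac{s-s'}h\sum_{\ell=1}^h\big(1-\ell/h^2\big)^{sh-1}\Big].$$
For large $h$, uniformly over $s\le C$, this is within $1/(3m)$ of
$$\mathrm e^{-s}\Big[1+(s-s')\int_0^1\mathrm e^{-st}dt\Big]=\frac{s'}s\,\mathrm e^{-s}+\Big(1-\frac{s'}s\Big)\big(2\mathrm e^{-s}-\mathrm e^{-2s}\big).$$
By (9) and convexity, the last expression is at least $q(s+s')\ge q(\lambda_f)$. Averaging over the edges and applying Jensen's inequality proves the claim.

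### 3) Many blocks

Following the multiscale idea of [10], take $m$ disjoint blocks and give block $i$ total weight $i^{-2}$. In the YES case, serving them in order costs at most $|V|(1+\ln m)$.

In the NO case, consider the first $\lfloor t|V|\rfloor$ intervals, with $t\le m$. The unserved weight is at least $\sum_ii^{-2}q(\lambda_i)-2/m$ for some $\lambda_i\ge0$ with $\sum_i\lambda_i\le t$. Put
$$\psi(z)=\int_0^\infty\min\{1,-q'(\lambda)/z^2\}\,d\lambda.$$
This function is nonincreasing and satisfies $\psi(z)\le\lambda+q(\lambda)/z^2$ for every $\lambda\ge0$. By Fubini's theorem, $\int_0^\infty\psi=2S$. With $y=S/t$,
$$\sum_i\frac{q(\lambda_i)}{i^2}\ge y^2\sum_{i=1}^m\psi(iy)-y^2t\ge y\int_y^{my}\psi(z)\,dz-y^2t=\frac{S^2-o(1)}t,$$
uniformly for $\ln m\le t\le m/\ln m$ as $m\to\infty$.

The weighted sum delay equals $|V|$ times the integral over $t$ of the unserved weight. It is therefore at least $(S^2-o(1))|V|\ln m$. The ratio of this bound to the YES bound tends to $S^2=(3+\pi)^2/8$. ∎
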